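\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\vb}{\overline{v}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Sectional \L ojasiewicz exponents and multiplicity:\\ a short proof of Hickel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an ideal primary to the maximal ideal of a $d$-dimensional regular local ring containing $\mathbb{Q}$. Hickel proved that the restrictions of $I$ to general $i$-planes all have the same \L ojasiewicz exponent $\nu_I^{(i)}$, and that $e(I)\le\nu_I^{(1)}\cdots\nu_I^{(d)}$. We obtain the first statement by specializing an equation and an arc from the generic plane, and the second by counting lengths. The proof also works in equal positive characteristic, provided the residue field is infinite.\footnote{Mathematics Subject Classification: 13B22, 13H15. Key words: asymptotic Samuel function, \L ojasiewicz exponent, linear sections, multiplicity.}
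\end{abstract}

\section{Introduction}

For an ideal $J$ and an element $x$ of a noetherian ring, put
$$\ord_J(x)=\sup\{b\in\mathbb{N} : x\in J^b\},\qquad
\vb_J(x)=\lim_{n\to\infty}\frac{\ord_J(x^n)}{n}.$$
The limit exists in $[0,+\infty]$ by superadditivity, and $\vb_J$ is called the \emph{asymptotic Samuel function} of $J$. If $(A,\m,k)$ is local of dimension $d\ge1$ and $I$ is $\m$-primary, the \emph{\L ojasiewicz exponent} and the \emph{multiplicity} of $I$ are
$$\nu(I)=\vb_I(\m)^{-1},\qquad e(I)=\lim_{n\to\infty}\frac{d!}{n^d}\,\ell(A/I^n),$$
where $\vb_I(\m)=\inf_{x\in\m}\vb_I(x)$ and $\ell$ denotes length. Background can be found in [H-S] and [L-T].

Suppose that $A$ is regular and contains a field. As in [H, \S4.1], linear sections refer to a fixed Cohen presentation $\widehat A=k[[X_1,\dots,X_d]]$. For a linear subspace $H\subset k^d$, let $A_H$ be the quotient of $\widehat A$ by the linear forms vanishing on $H$. When these forms lie in $A$, the corresponding quotient of $A$ gives the same exponent (see \S2.2). We prove the following statement.

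\begin{theo}\label{main}
Let $(A,\m,k)$ be a regular local ring of dimension $d\ge1$ which contains a field, with $k$ infinite. Let $I$ be an $\m$-primary ideal.
\begin{itemize}
\item[1)] For each $i$, $1\le i\le d$, there are a rational number $\nu_I^{(i)}$ and a dense Zariski open subset $U^{(i)}$ of the Grassmannian $G_k(i,d)$ such that $\nu(IA_H)=\nu_I^{(i)}$ for all $H\in U^{(i)}$. In particular $\nu_I^{(d)}=\nu(I)$.
\item[2)] These numbers satisfy
$$e(I)\le\nu_I^{(1)}\nu_I^{(2)}\cdots\nu_I^{(d)}.$$
\end{itemize}
\end{theo}

In characteristic zero, where $k$ is automatically infinite, this is Hickel's theorem [H, Th\'eor\`eme 1.1]. His proof of 1) computes $\vb_I$ from characteristic polynomials, by an argument with Puiseux series. It then follows these polynomials as $H$ varies, using joint reductions, Grauert--Hironaka division and diagrams of initial exponents. His proof of 2) uses joint reductions again, together with the associativity law for multiplicities.

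Several later papers are related. P\l oski [P] uses characteristic polynomials to prove that the exponent is lower semicontinuous in multiplicity-constant deformations of finite holomorphic germs, and Rodak [Ro] extends this to families of ideals. H\`a [Ha] stratifies families by the valuation computing the exponent, under finiteness hypotheses on the valuations involved. Bivi\`a-Ausina and Fukui express the exponent of a restriction, over $\mathbb{C}$, through a log resolution [B-F, \S3]. They also generalize 2) by means of mixed multiplicities and superficial sequences [B-F, Theorem 4.7].

The proof given here uses none of the tools just listed. For 1), we observe that the value of $\vb_J(g)$ is certified by a finite amount of data: an equation of integral dependence bounds it from below, and a polynomial arc bounds it from above. We choose these data once, for the plane with indeterminate coefficients. They then specialize to every plane in an open set. For 2), a flag of planes provides $d$ elements of a power of $I$ in triangular form, and the colength of the ideal they generate is bounded by inspection. This step needs only the definitions above.

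The existence of the equation and of the arc (Theorem \ref{cert}) is classical. It is a form of Rees's valuation theorem [R], [H-S, Chapter 10], and of the arc criterion of Lejeune-Jalabert and Teissier [L-T]. We include Rees's short argument so that only textbook algebra is quoted. Specialization from a generic point is also a standard device. In 2), the idea of comparing $I^q$ with $\m^p$ occurs in [B-F, Proposition 4.1], and a triangular pair occurs in Hickel's study of equality in dimension two [H, Proposition 5.1]. Our contribution is to show that these simple means suffice for the whole theorem.

Section 2 lists the facts we use, Section 3 treats the specialization of $\vb_J(g)$, and Section 4 proves \ref{main}. Section 5, which is not needed for \ref{main}, shows that in characteristic zero the choice of the Cohen presentation does not matter.

\section{Reminders and notation}

\subsection{Four textbook facts}

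\begin{itemize}
\item[(F1)] The normalization of a domain finitely generated over a field is a finite module over that domain, hence is noetherian [E, Corollary 13.13].
\item[(F2)] The localizations of a normal noetherian domain at its height one primes are discrete valuation rings, and the domain is their intersection [M, Theorems 11.2 and 11.5].
\item[(F3)] A complete discrete valuation ring containing an algebraically closed field $K$ is isomorphic, as a $K$-algebra, to $L[[s]]$, where $L$ is its residue field [M, Theorem 28.3].
\item[(F4)] Let $R\subset S$ be domains, with $S$ a finitely generated $R$-algebra, and let $0\ne\delta\in S$. There is $0\ne D\in R$ such that every homomorphism from $R$ to an algebraically closed field which does not kill $D$ extends to a homomorphism from $S$ to that field which does not kill $\delta$ [A-M, Proposition 5.23].
\end{itemize}

\subsection{The asymptotic Samuel function}

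We agree that $J^b$ is the unit ideal when $b\le0$.

\begin{lem}\label{gens}
If $x\in(y_1,\dots,y_r)$, then $\vb_J(x)\ge\min_l\vb_J(y_l)$. Hence $\vb_I(\m)$ is the minimum of $\vb_I$ on any finite system of generators of $\m$.
\end{lem}

\begin{proof}
Let $c<\min_l\vb_J(y_l)$. There is a constant $M$ with $\ord_J(y_l^n)\ge cn-M$ for all $l$ and all $n\ge0$. Since $x^n$ is a linear combination of monomials of degree $n$ in the $y_l$, we get $\ord_J(x^n)\ge cn-rM$. Thus $\vb_J(x)\ge c$.
\end{proof}

If a ring map $B\to B'$ satisfies $J^bB'\cap B=J^b$ for all $b$, then $\vb_{JB'}(x)=\vb_J(x)$ for $x\in B$. We use this in two cases.
\begin{itemize}
\item[(a)] $J$ is primary to a maximal ideal and $B'$ is the completion of $B$ at that ideal. Here $B/J^b=B'/J^bB'$.
\item[(b)] $B=K[Y]$ and $B'=L[Y]$ are polynomial rings over fields $K\subset L$. Here one applies a $K$-linear projection $L\to K$ to the coefficients.
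\end{itemize}
By (a) and Lemma \ref{gens}, completion changes neither $\nu(I)$ nor $e(I)$.

\section{Equations, arcs and computation of the asymptotic Samuel function}

Let $K$ be a field and $Y=(Y_1,\dots,Y_i)$. Fix an ideal $J=(f_1,\dots,f_m)$ and an element $g$ of $K[Y]$. Given positive integers $p,q$ and a field $L\supset K$, consider two conditions.
\begin{itemize}
\item[(Eq)] There are $r\ge1$ and elements $c_l\in J^{ql}L[Y]$, $1\le l\le r$, such that
$$g^{pr}=\sum_{l=1}^r c_l\,g^{p(r-l)}.$$
\item[(Arc)] There is $\varphi\in L[s]^i$ such that
$$\ord_s g(\varphi)=q\qquad\text{and}\qquad\ord_s f_j(\varphi)\ge p\quad(1\le j\le m).$$
\end{itemize}

\begin{theo}\label{cert}
\leavevmode
\begin{itemize}
\item[1)] If \textup{(Eq)} and \textup{(Arc)} hold, then $\vb_J(g)=q/p$.
\item[2)] If $J\ne K[Y]$ and $0\ne g\in\sqrt J$, then \textup{(Eq)} and \textup{(Arc)} hold for some $p$, $q$ and $L$.
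\end{itemize}
\end{theo}

\begin{proof}
1) By (b) we may assume $L=K$. We claim that $g^{p(r+b)}\in J^{qb}$ for all $b\ge-r$. This is trivial for $b\le0$. For $b>0$ it follows by induction, on multiplying (Eq) by $g^{pb}$. Therefore $\vb_J(g)\ge q/p$. On the other hand, if $g^n\in J^b$, substituting $\varphi$ gives $nq\ge bp$. Therefore $\vb_J(g)\le q/p$.

2) We may replace $K$ by its algebraic closure. Let $u$ be a new variable, and let $B$ be the normalization of the domain
$$C=K[Y][u,f_1/u,\dots,f_m/u]=\bigoplus_{b\in\mathbb{Z}}J^bu^{-b}.$$
By (F1), $B$ is noetherian. Since $1\notin J$, the element $u$ is not a unit of $C$, and so it is not a unit of the integral extension $B$. The height one primes of $B$ containing $u$ thus form a finite nonempty set. Among their normalized valuations, choose one, $w$, for which $w(g)/w(u)$ is smallest, and put
$$p=w(u),\qquad q=w(g).$$
As $f_j/u\in B$, we have $w(f_j)\ge p>0$. As $0\ne g\in\sqrt J$, it follows that $0<q<\infty$.

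By the choice of $w$, the element $z=g^p/u^q$ has nonnegative value at every height one prime of $B$. So $z\in B$ by (F2), and there is a relation
$$z^r=\sum_{l=1}^r\gamma_l\,z^{r-l},\qquad\gamma_l\in C.$$
Comparing the coefficients of $u^{-qr}$ gives (Eq), where $c_l\in J^{ql}$ is the coefficient of $u^{-ql}$ in $\gamma_l$.

By (F3), the completion of the valuation ring of $w$ is $K$-isomorphic to $L[[s]]$ for some field $L\supset K$. The image $\varphi\in L[[s]]^i$ of $Y$ satisfies $\ord_s h(\varphi)=w(h)$ for all $h\in K[Y]$. Truncating $\varphi$ modulo $s^{p+q}$ gives (Arc).
\end{proof}

Now let the data depend on parameters $T=(T_1,\dots,T_t)$. Thus $K=k(T)$ for some field $k$, and $f_1,\dots,f_m,g$ lie in $k[T,Y]$. For $a\in k^t$, put $g_a=g(a,Y)$ and let $J_a\subset k[Y]$ be the ideal generated by the $f_j(a,Y)$.

\begin{cor}\label{spec}
Suppose that $J\ne K[Y]$ and $0\ne g\in\sqrt J$. Then $\vb_J(g)$ is a positive rational number, and there is $0\ne D\in k[T]$ such that
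$$\vb_{J_a}(g_a)=\vb_J(g)\qquad\text{whenever }D(a)\ne0.$$
\end{cor}

\begin{proof}
Take $p,q,L,c_l,\varphi$ as in Theorem \ref{cert}, so that $\vb_J(g)=q/p$. Write
$$c_l=\sum_{|\alpha|=ql}c_{l,\alpha}\,f_1^{\alpha_1}\cdots f_m^{\alpha_m},\qquad c_{l,\alpha}\in L[Y].$$
Let $S\subset L$ be the $k[T]$-algebra generated by the finitely many coefficients of the $c_{l,\alpha}$ and of $\varphi$. Let $\delta\in S\setminus\{0\}$ be the coefficient of $s^q$ in $g(T,\varphi)$, and take $D\in k[T]$ from (F4).

If $D(a)\ne0$, evaluation at $a$ extends to a homomorphism $\sigma$ from $S$ to an algebraic closure $\kb$ of $k$, with $\sigma(\delta)\ne0$. Apply $\sigma$ to all coefficients. The identity in (Eq) is preserved. The coefficients which vanish in (Arc) still vanish, and $\delta$ stays nonzero. So $J_a$ and $g_a$ satisfy (Eq) and (Arc) over $\kb$, with the same $p$ and $q$. By part 1) of Theorem \ref{cert}, $\vb_{J_a}(g_a)=q/p$.
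\end{proof}

\begin{rem}
In a family the exponent can jump in either direction, which is why both bounds must be specialized. The ideals $(aY_1,Y_1^2)\subset k[[Y_1]]$ and $(aY_1+Y_2^2,Y_1^2)\subset k[[Y_1,Y_2]]$ both have exponent $2$ for $a=0$. For $a\ne0$ their exponents are $1$ and $4$.
\end{rem}

\section{Proof of \ref{main}}

By \S2.2 we may assume that $A=k[[X_1,\dots,X_d]]$.

\subsection{Existence of the $i$-th \L ojasiewicz exponent}

Choose $N$ with $\m^N\subset I$. Then $I$ is generated by polynomials $F_1,\dots,F_m$ without constant term, among which we include all monomials of degree $N$.

Put $Y=(X_1,\dots,X_i)$. As $a$ runs over the $(d-i)\times i$ matrices with entries in $k$, the planes
$$H_a:\quad(X_{i+1},\dots,X_d)=aY$$
form a dense open chart of $G_k(i,d)$. Let $T$ be a $(d-i)\times i$ matrix of indeterminates and set
$$f_j(T,Y)=F_j(Y,TY).$$
The corresponding ideals $J\subset k(T)[Y]$ and $J_a\subset k[Y]$ all lie between $(Y)^N$ and $(Y)$. Moreover $A_{H_a}=k[[Y]]$ and $IA_{H_a}=J_a\,k[[Y]]$. Lemma \ref{gens} and (a) give
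$$\nu(IA_{H_a})^{-1}=\min_{1\le l\le i}\vb_{J_a}(X_l).$$
Apply Corollary \ref{spec} to $g=X_1,\dots,X_i$, obtaining $D_1,\dots,D_i$. On the dense open set
$$U^{(i)}=\{H_a : D_1(a)\cdots D_i(a)\ne0\},$$
every term of the minimum is a positive rational number independent of $a$. This proves 1).\qed

\subsection{Upper bound for the multiplicity}

We first prove an inequality which holds for every flag.

\begin{prop}\label{flag}
Let $x_1,\dots,x_d$ generate $\m$, and put $A_i=A/(x_{i+1},\dots,x_d)$ for $0\le i\le d$. Then
$$e(I)\le\prod_{i=1}^d\vb_{IA_i}(x_i)^{-1}.$$
\end{prop}

\begin{proof}
Fix rational numbers $\tau_i>\vb_{IA_i}(x_i)^{-1}$. Choose a positive integer $q$ such that all the $p_i=q\tau_i$ are integers. If $q$ is large enough, the definition of $\vb$ gives $\ord_{IA_i}(x_i^{p_i})\ge p_i/\tau_i=q$ for every $i$. So there are elements
$$g_i\in I^q,\qquad g_i\equiv x_i^{p_i}\ \bmod\ (x_{i+1},\dots,x_d)\qquad(1\le i\le d).$$
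Put $Q=(g_1,\dots,g_d)\subset I^q$ and $B_i=A_i/QA_i$.

In $B_i$ we have $x_i^{p_i}=0$, and each module $x_i^jB_i/x_i^{j+1}B_i$ is a quotient of $B_i/x_iB_i=B_{i-1}$. Hence $\ell(B_i)\le p_i\,\ell(B_{i-1})$. Since $B_0=k$ and $B_d=A/Q$, we obtain
$$\ell(A/Q)\le p_1\cdots p_d.$$
The $A/Q$-module $Q^j/Q^{j+1}$ is generated by the monomials of degree $j$ in $g_1,\dots,g_d$. There are $\binom{n+d-1}{d}$ monomials of degree less than $n$, so
$$\ell(A/I^{qn})\le\ell(A/Q^n)\le\binom{n+d-1}{d}\,p_1\cdots p_d.$$
Multiplying by $d!/(qn)^d$ and letting $n\to\infty$ gives $e(I)\le\tau_1\cdots\tau_d$. Finally, let each $\tau_i$ decrease to $\vb_{IA_i}(x_i)^{-1}$.
\end{proof}

For each $i$, the matrices of $GL_d(k)$ whose first $i$ columns span a plane in $U^{(i)}$ form a nonempty Zariski open subset of $k^{d^2}$. Since $k$ is infinite, some matrix lies in all $d$ of these subsets. Let $H_i\in U^{(i)}$ be the span of its first $i$ columns, and let $x_1,\dots,x_d$ be the linear forms dual to its columns. Then $A_i=A_{H_i}$, so
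$$\vb_{IA_i}(x_i)^{-1}\le\nu(IA_{H_i})=\nu_I^{(i)}.$$
Proposition \ref{flag} now gives 2), and the proof of Theorem \ref{main} is complete.\qed

\section{On the choice of coordinates}

The same equation and arc also control nonlinear sections. This gives a form of \ref{main} which makes sense in $A$ itself, even when $A$ has no coefficient field. We identify $k^d$ with the dual of $\m/\m^2$.

\begin{prop}
Suppose that $k$ has characteristic zero. Then $U^{(i)}$ can be chosen so that
$$\nu\bigl(I\cdot A/(h_1,\dots,h_{d-i})\bigr)=\nu_I^{(i)}$$
for all $h_1,\dots,h_{d-i}\in\m$ whose classes in $\m/\m^2$ define a plane in $U^{(i)}$. In particular, $\nu_I^{(i)}$ does not depend on the Cohen presentation.
\end{prop}

\begin{proof}
We may assume $A$ complete. Keep the notation of \S4.1, fix $g\in\{X_1,\dots,X_i\}$, and repeat the proof of Corollary \ref{spec} with two adjustments. First, after applying a $K$-linear projection $L\to K$, we may take the $c_{l,\alpha}$ in $K[Y]$. We multiply $D$ by a common denominator of their coefficients. Second, before applying (F4), we invert a nonzero element of $S$ so that $S$ becomes smooth over $k[T]$. This is possible for any finitely generated extension of noetherian domains whose extension of fraction fields is separable [S, Tag 07ND].

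Suppose that the linear parts of the $h_j$ define $H_a$, with $D(a)\ne0$. By the implicit function theorem, the equations $h_j=0$ can be written as $(X_{i+1},\dots,X_d)=\theta(Y)Y$, where $\theta$ is a matrix of power series with $\theta(0)=a$. The quotient ring is $k[[Y]]$, and the image $J'$ of $I$ is generated by the $f_j(\theta(Y),Y)$. Since $D(\theta(Y))$ is a unit, we may substitute $T=\theta(Y)$ in (Eq). As in Theorem \ref{cert}, this gives $\vb_{J'}(g)\ge q/p$.

For the reverse inequality, note that $\varphi(0)=0$, because $(Y)^N\subset J$. So applying a homomorphism $\sigma_n:S\to\kb[s]/(s^n)$ to the coefficients of $\varphi$ produces an arc $y_n$ which is well defined modulo $s^{n+1}$. Starting from $\sigma_1=\sigma$, we construct compatible $k$-homomorphisms $\sigma_n$ such that
$$\sigma_n(T)\equiv\theta(y_n)\ \bmod\ s^n.$$
Given $\sigma_n$, smoothness provides a lift $\sigma_{n+1}$ with $\sigma_{n+1}(T)\equiv\theta(y_n)$ modulo $s^{n+1}$. As $y_{n+1}\equiv y_n$ modulo $s^{n+1}$, the induction continues.

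In the limit we get a homomorphism $S[s]\to\kb[[s]]$ which fixes $s$, sends $\varphi$ to an arc $y$ with $y(0)=0$, sends $T$ to $\theta(y)$, and sends $\delta$ to a unit. Applying it to (Arc) gives $\ord_s f_j(\theta(y),y)\ge p$ and $\ord_s g(y)=q$. Hence $\vb_{J'}(g)\le q/p$.

Thus $\vb_{J'}(g)=\vb_J(g)$ for $g=X_1,\dots,X_i$, and Lemma \ref{gens} gives the first assertion. The second follows because the dense open sets attached to two presentations meet.
\end{proof}

\begin{thebibliography}{H-S}

\bibitem[A-M]{AM} M.~F. Atiyah, I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[B-F]{BF} C. Bivi\`a-Ausina, T. Fukui, \emph{Mixed \L ojasiewicz exponents, log canonical thresholds of ideals and bi-Lipschitz equivalence}, arXiv:1405.2110.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

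\bibitem[H]{H} M. Hickel, \emph{Fonction asymptotique de Samuel des sections hyperplanes et multiplicit\'e}, J. Pure Appl. Algebra \textbf{214} (2010), 634--645; arXiv:0901.1653.

\bibitem[Ha]{Ha} T.~H. H\`a, \emph{An algebraic theory of \L ojasiewicz exponents}, arXiv:2602.18410.

\bibitem[H-S]{HS} C. Huneke, I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem[L-T]{LT} M. Lejeune-Jalabert, B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 781--859.

\bibitem[M]{M} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[P]{P} A. P\l oski, \emph{Semicontinuity of the \L ojasiewicz exponent}, arXiv:1102.4730.

\bibitem[R]{R} D. Rees, \emph{Lectures on the Asymptotic Theory of Ideals}, London Math. Soc. Lecture Note Series 113, Cambridge University Press, 1988.

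\bibitem[Ro]{Ro} T. Rodak, \emph{Reduction of a family of ideals}, arXiv:1403.0123.

\bibitem[S]{S} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
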